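\documentclass[11pt,fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\Names}{\mathcal{N}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\ssteps}{\twoheadrightarrow}
\newcommand{\bb}{\mathrel{\underline{\leftrightarrow}^{\Delta}_{b}}}
\newcommand{\rbb}{\mathrel{\underline{\leftrightarrow}^{\Delta}_{rb}}}
\newcommand{\pc}{\mathbin{|}}
\newcommand{\res}{\backslash}
\newcommand{\cf}[1]{\langle #1\rangle}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\wh}{{\circ}}
\newcommand{\bl}{{\bullet}}

\title{Rooted Divergence-Preserving Branching Bisimilarity\\
is a Congruence for CCS, Given a Fresh Name}
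\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We show that rooted divergence-preserving branching bisimilarity is a congruence for CCS with arbitrary recursion, provided that every expression leaves some name untouched. This holds when there are infinitely many names and restrictions and relabellings are finite. The proviso cannot be dropped: with arbitrary restrictions and relabellings, compatibility with recursion fails.
\end{abstract}

\section{Introduction}

Divergence-preserving branching bisimilarity \cite{GW96,GLT09} abstracts from internal activity, but records where such activity can go on forever; see \cite{Lut20} for a survey. For equational reasoning one adds a root condition, and one needs the resulting relation $\rbb$ to be preserved by the constructs of the specification language. The hard case is recursion, for which the requirement is
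\begin{equation}\label{eq:rec}
  E\rbb F \quad\text{implies}\quad \mu X.E\rbb\mu X.F .
\end{equation}
Here the premise means that $E$ and $F$ are related under all closed substitutions.

Van Glabbeek, Luttik and Spaninks \cite{GLS20} proved that $\rbb$ is a congruence for the finite-state fragment of CCS, which has only $\nil$, prefixing, choice and recursion. A complete axiomatisation for that fragment followed \cite{LY21}. The authors of \cite{GLS20} conjectured that their theorem extends to full CCS, where parallel composition, restriction and relabelling may occur inside a recursion. The strongest result that we know of in this direction is due to Sun, Jansen, Liu and Zhang \cite{SJLZ23}. They admit all the operators, but require recursion to be weakly guarded, which excludes, for instance, the replication $\mu X.(P\pc X)$. The known congruence formats do not close the gap, since those of \cite{FGL19} omit recursion and those of \cite{Gla17} concern strong bisimilarity. The recent congruence theorem for probabilistic CCS in \cite{LLL26} is about an equivalence without a divergence condition.

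It turns out that the truth of the conjecture depends on which restrictions and relabellings full CCS is taken to include.
\begin{itemize}
\item If every expression has a fresh name, then $\rbb$ is a congruence, with no condition on recursion, and it is the coarsest one contained in divergence-preserving branching bisimilarity (Theorem~\ref{thm:main}). This proves the conjecture for CCS with infinitely many names and finite restrictions and relabellings.
\item If there are infinitely many names and all restrictions and relabellings are allowed, as in Milner's book \cite{Mil89}, then \eqref{eq:rec} is false (Theorem~\ref{thm:counter}). On this reading the conjecture fails.
\item In every version of CCS, a \emph{closed} subexpression may be replaced by an equivalent one in any context (Corollary~\ref{cor:lean}). In the terminology of \cite{Gla17}, $\rbb$ is always a lean congruence.
\end{itemize}
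Freshness assumptions are common in this area, and are sometimes merely convenient \cite{Gla05}. Here a single name that is fresh for $E$ and $F$ suffices for \eqref{eq:rec} when $X$ is their only free variable, and without it the implication can fail.

The difficulty in proving \eqref{eq:rec} is that a divergence may unfold the recursion infinitely often, while the process that has to match it answers every step by standing still. We use the fresh name to let a recursion announce that it is being unfolded, and to raise a flag that only a proper transition can lower. The announcement is optional, so restricting the fresh name restores the original behaviour. The general shape of our bisimulation and the induction in the first part of Lemma~\ref{lem:transfer} go back to Milner \cite{Mil89}, and are also used in \cite{GLS20}. The case distinction on whether a divergence unfolds the recursion is likewise found in \cite{GLS20}. The new ingredients are the announcements, their removal in Lemma~\ref{lem:erase}, and the counterexample of Section~\ref{sec:counter}.

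Our counterexample uses infinitely many names. We do not decide whether \eqref{eq:rec} holds over a finite set of names for expressions that use them all.

\section{CCS and rooted divergence-preserving branching bisimilarity}\label{sec:prelim}

Fix a non-empty set $\Names$ of \emph{names}. A \emph{label} $\ell$ is a name $a$ or a co-name $\bar a$, where $\bar{\bar a}=a$. An \emph{action} $\alpha$ is a label or $\tau$. The \emph{expressions} of CCS are given by
\[
  E ::= \nil \;\mid\; X \;\mid\; \alpha.E \;\mid\; E+E \;\mid\; (E\pc E) \;\mid\; E\res L \;\mid\; E[\phi] \;\mid\; \mu X.E ,
\]
where $X$ is a variable, $L\subseteq\Names$, and $\phi$ is a \emph{relabelling}: a function on labels that commutes with the bar, extended by $\phi(\tau)=\tau$. We identify expressions up to renaming of bound variables, and write $E\{\vec P/\vec X\}$ for substitution. A \emph{process} is a closed expression. Transitions are generated by the following rules and the mirror images of the rules for $+$ and $\pc$.
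\begin{gather*}
 \frac{}{\alpha.E\step{\alpha}E}\qquad
 \frac{E\step{\alpha}E'}{E+F\step{\alpha}E'}\qquad
 \frac{E\step{\alpha}E'}{E\pc F\step{\alpha}E'\pc F}\qquad
 \frac{E\step{\ell}E'\quad F\step{\bar\ell}F'}{E\pc F\step{\tau}E'\pc F'}\\[1ex]
 \frac{E\step{\alpha}E'\quad\alpha\notin L\cup\bar L}{E\res L\step{\alpha}E'\res L}\qquad
 \frac{E\step{\alpha}E'}{E[\phi]\step{\phi(\alpha)}E'[\phi]}\qquad
 \frac{E\{\mu X.E/X\}\step{\alpha}E'}{\mu X.E\step{\alpha}E'}
\end{gather*}
We write $\ssteps$ for a finite, possibly empty, sequence of $\tau$-steps. The notation $P\step{(\alpha)}P'$ means that $P\step{\alpha}P'$, or that $\alpha=\tau$ and $P=P'$. The next definition applies to any labelled transition system.

\begin{defi}
A relation $\mathcal R$ is a \emph{simulation} if $P\mathrel{\mathcal R}Q$ implies:
\begin{itemize}
\item[(T)] for every $P\step{\alpha}P'$ there is a path $Q\ssteps Q''\step{(\alpha)}Q'$ with $P\mathrel{\mathcal R}Q''$ and $P'\mathrel{\mathcal R}Q'$;
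\item[(D)] for every infinite path $P=P_0\step{\tau}P_1\step{\tau}\cdots$ there is a step $Q\step{\tau}Q'$ with $P_i\mathrel{\mathcal R}Q'$ for some $i$.
\end{itemize}
We write $P\bb Q$, and call $P$ and $Q$ \emph{equivalent}, if some symmetric simulation relates them.
\end{defi}

This is one of the characterisations of divergence-preserving branching bisimilarity obtained in \cite{GLT09}; see also \cite[Section~2]{GLS20}, where our (D) is called (D$''$). We use the following facts from those papers.

\begin{prop}
The relation $\bb$ is an equivalence relation and a simulation. It has the \emph{stuttering property}: if $P\ssteps P'\ssteps P''$ and $P\bb P''$, then $P\bb P'$.
\end{prop}

\begin{lem}\label{lem:compose}
Unions and compositions of simulations are simulations.
\end{lem}
\begin{proof}
The case of unions is clear. Let $\mathcal R$ be a simulation and $P\mathrel{\mathcal R}Q$. By repeated use of (T), if $P\ssteps P'$ then $Q\ssteps Q'$ with $P'\mathrel{\mathcal R}Q'$. This gives (T) for compositions, as in \cite{Bas96}. By repeated use of (D), an infinite $\tau$-path from $P$ yields one from $Q$, each state of which is related to a state of the first. This gives (D) for compositions.
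\end{proof}

\begin{defi}
We write $P\rbb Q$ if every transition $P\step{\alpha}P'$ is matched by a transition $Q\step{\alpha}Q'$ with $P'\bb Q'$, and vice versa.
\end{defi}

Clearly $\rbb$ is an equivalence relation contained in $\bb$. The following is known \cite{FGL19}.

\begin{prop}\label{prop:static}
On processes, $\bb$ is preserved by parallel composition, restriction and relabelling, and $\rbb$ is preserved by these operators, prefixing and choice.
\end{prop}
\begin{proof}
The only point that needs attention is (D) for $\{(P\pc R,Q\pc R)\mid P\bb Q\}$. If only the left component moves on an infinite $\tau$-path from $P\pc R$, use (D) for $P\bb Q$. Otherwise use (T) to match the path up to and including the first step in which $R$ takes part. The matching path is non-empty, and by stuttering each of its states is related to a state of the given path.
\end{proof}

A \emph{dialect} of CCS is determined by $\Names$ and a collection of permitted restriction sets and relabellings. Within a dialect, $\bb$ and $\rbb$ relate two expressions if they relate their instances under every substitution of processes of that dialect for the free variables. A \emph{congruence} is an equivalence relation on expressions that is preserved by all constructs, including $\mu X$.

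\begin{defi}
A name $f$ is \emph{fresh} for $E$ if neither $f$ nor $\bar f$ occurs as a prefix in $E$, no restriction set in $E$ contains $f$, and $\phi^{-1}(f)=\{f\}$ for every relabelling $\phi$ in $E$. A dialect \emph{has fresh names} if each of its expressions has a fresh name.
\end{defi}

The main example is \emph{finitary CCS}, in which $\Names$ is infinite, restriction sets are finite, and each relabelling moves only finitely many names.

\section{The congruence proof}

Until Section~\ref{sec:main} we fix expressions $E$ and $F$ with no free variable other than $X$, and a name $f$ that is fresh for both. Let $\mathcal G$ be the set of expressions for which $f$ is fresh and in which at most $X$ is free. We abbreviate $G\{P/X\}$ to $G(P)$. With $Z=\mu Y.\bar f.Y$, put
\begin{align*}
  A&=\mu X.E, & A^*&=\mu X.\bigl(E+f.(E+Z)\bigr),\\
  B&=\mu X.F, & B^*&=\mu X.\bigl(F+f.(F+Z)\bigr).
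\end{align*}
The action $f$ is the announcement and the summand $Z$ is the flag. Section~\ref{sec:marks} relates the transitions of these four processes, and Section~\ref{sec:sim} uses $A^*$ and $B^*$ to compare $A$ with $B$.

\subsection{Announcing an unfolding}\label{sec:marks}

Let $\step{\alpha}_E$ be the transition relation on $\mathcal G$ generated by the rules of Section~\ref{sec:prelim} and the extra rule
\[
  \frac{E\step{\alpha}_E G'}{X\step{\alpha}_E G'} .
\]
Define $\step{\alpha}_F$ likewise. These transitions are never labelled $f$ or $\bar f$. A transition $G\step{\alpha}_E G'$ is \emph{unfolding} if it has a derivation that uses the extra rule. If it is not unfolding, then $G(P)\step{\alpha}G'(P)$ for every process $P$.

\begin{lem}\label{lem:symbolic}
Let $G\in\mathcal G$.
\begin{enumerate}
\item $G(B)\step{\alpha}P$ if and only if $P=G'(B)$ for some $G'$ with $G\step{\alpha}_F G'$.
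\item For $\alpha\neq f$, we have $G(B^*)\step{\alpha}P$ if and only if $P=G'(B^*)$ for some $G'$ with $G\step{\alpha}_F G'$.
\end{enumerate}
The same holds for $A$, $A^*$ and $\step{\alpha}_E$.
\end{lem}
\begin{proof}
Each implication is an induction on derivations, with cases on the form of $G$. For $G=X$, the transitions of $B$ are derived from those of $F(B)$, and the transitions of $B^*$ not labelled $f$ from those of $F(B^*)$. This corresponds to the extra rule. For $G=\mu Y.G_0$ with $Y\ne X$, unfolding commutes with substitution for $X$. The other cases use the same rule on both sides. In the forward direction of (2), a communication on $f$ cannot occur, because the induction hypothesis excludes its premise with label $\bar f$.
\end{proof}

In particular, $G(B^*)$ cannot perform $\bar f$, even after $\tau$-steps. Moreover, $G(B^*)\res\{f\}$ is strongly bisimilar to $G(B)$. So Proposition~\ref{prop:static} gives, for $G,H\in\mathcal G$,
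\begin{equation}\label{eq:reflect}
  G(B^*)\bb H(B^*)\quad\text{implies}\quad G(B)\bb H(B).
\end{equation}

\begin{lem}\label{lem:transfer}
Suppose that $E(B^*)\rbb F(B^*)$ and $G\step{\alpha}_E G'$.
\begin{enumerate}
\item $G(B^*)\step{\alpha}Q$ for some $Q\bb G'(B^*)$.
\item If the transition is unfolding, then also $G(B^*)\step{f}R\step{\alpha}Q$ for some $R$ and some $Q\bb G'(B^*)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on a derivation, which for (2) is one that uses the extra rule.

Suppose that the extra rule is applied last, so that $G=X$ and $E\step{\alpha}_E G'$. By (1) for the premise and by $E(B^*)\rbb F(B^*)$, we have $F(B^*)\step{\alpha}Q$ for some $Q\bb G'(B^*)$. Hence both $B^*\step{\alpha}Q$ and $B^*\step{f}F(B^*)+Z\step{\alpha}Q$.

The prefix axiom is trivial for (1) and does not arise for (2). For choice and recursion, the first transition supplied by the induction hypothesis is also a transition of $G(B^*)$, with the same target. For restriction, relabelling and interleaving, apply the operator to the transitions supplied by the induction hypothesis, and use Proposition~\ref{prop:static} and the freshness of $f$. For a communication, (1) follows in the same way. For (2), apply (2) to a premise whose derivation uses the extra rule, and (1) to the other premise. The first component then performs $f$, after which the two communicate.
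\end{proof}

The next lemma says that once an unfolding has been announced, getting rid of the flag takes at least one transition of the original system.

\begin{lem}\label{lem:erase}
Let $H\in\mathcal G$ and $H(B^*)\step{f}R\ssteps Q$, where $Q$ has no $\bar f$-transition. Then $Q=H'(B^*)$ for some $H'$ that is reached from $H$ by a non-empty sequence of $\step{\tau}_F$-steps.
\end{lem}
\begin{proof}
Let $\lhd$ be the least relation between processes and elements of $\mathcal G$ such that:
\begin{itemize}
\item[(i)] $F(B^*)+Z\lhd X$;
\item[(ii)] if $R\lhd H$, then $R\pc G(B^*)\lhd H\pc G$ and $G(B^*)\pc R\lhd G\pc H$ and $R\res L\lhd H\res L$ and $R[\phi]\lhd H[\phi]$, whenever the right-hand side is in $\mathcal G$;
\item[(iii)] if $R\lhd H$, and $H\step{\alpha}_F H'$ implies $H_1\step{\alpha}_F H'$ for all $\alpha$ and $H'$, then $R\lhd H_1$.
\end{itemize}
Call a process \emph{spoilt} if it is obtained from $Z$ by parallel compositions with arbitrary processes and by restrictions and relabellings for which $f$ is fresh. A spoilt process has an $\bar f$-transition, and all its successors are spoilt. We claim:
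\begin{itemize}
\item[(a)] if $H(B^*)\step{f}R$, then $R\lhd H$;
\item[(b)] if $R\lhd H$, then $R$ has an $\bar f$-transition;
\item[(c)] if $R\lhd H$ and $R\step{\alpha}R'$ with $\alpha\ne f$, then $R'$ is spoilt, or there is a transition $H\step{\alpha}_F H'$ with $R'\lhd H'$ or $R'=H'(B^*)$.
\end{itemize}
Claim (a) is an induction on derivations. If $H=X$, then either $R=F(B^*)+Z$, or $F(B^*)\step{f}R$ has a shorter derivation and (iii) applies. Choice and recursion are also covered by (iii), and the remaining operators by (ii).

Claims (b) and (c) are inductions on $\lhd$, and (b) is immediate. For (c) in case (i), either $R'=Z$ or Lemma~\ref{lem:symbolic} applies to $F(B^*)$. In case (ii), use the induction hypothesis for a move of $R$ and Lemma~\ref{lem:symbolic} for a move of $G(B^*)$. In a communication, $R$ does not perform $f$, since $G(B^*)$ cannot perform $\bar f$. If $R$ performs $\bar f$, then the result is spoilt by the induction hypothesis. Case (iii) is immediate.

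Now consider the given path. It starts with $R\lhd H$ by (a), and none of its states is spoilt, because $Q$ is not. By (b), $Q$ is not related by $\lhd$ to anything. So (c) matches a non-empty initial part of the path, step for step, until a state $H''(B^*)$ is reached. Lemma~\ref{lem:symbolic} matches the rest.
\end{proof}

\subsection{Comparing the two recursions}\label{sec:sim}

For $G,H\in\mathcal G$ write $G\simeq H$ if $G(B^*)\bb H(B^*)$. By Lemma~\ref{lem:symbolic}, $\simeq$ has the stuttering property for $\step{\tau}_F$-paths.

\begin{lem}\label{lem:sim}
If $E(B^*)\rbb F(B^*)$, then $\mathcal S=\{(G(A),H(B))\mid G\simeq H\}$ is a simulation.
\end{lem}
\begin{proof}
We use Lemma~\ref{lem:symbolic} throughout. Let $G\simeq H$. A transition of $G(A)$ comes from some $G\step{\alpha}_E G'$, and then $G(B^*)\step{\alpha}Q\bb G'(B^*)$ by Lemma~\ref{lem:transfer}. Matching this transition from $H(B^*)$ gives
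\begin{equation}\label{eq:match}
  H\ssteps_F H''\step{(\alpha)}_F H'\quad\text{with}\quad G\simeq H''\text{ and }G'\simeq H'.
\end{equation}
This proves (T).

An infinite $\tau$-path from $G(A)$ comes from a path $G=G_0\step{\tau}_E G_1\step{\tau}_E\cdots$. For (D) we need a step $H\step{\tau}_F H'$ with $G_i\simeq H'$ for some $i$. There are three cases.

First, suppose that $G_i\not\simeq H$ for some $i$, and take the least such $i$. Apply \eqref{eq:match} to $G_{i-1}\step{\tau}_E G_i$. The resulting path is non-empty. By stuttering, its first step leads to an expression that is related by $\simeq$ to $G_{i-1}$ or to $G_i$.

Second, suppose that no step of the path is unfolding. Then $G_0(B^*)\step{\tau}G_1(B^*)\step{\tau}\cdots$, and (D) for $G(B^*)\bb H(B^*)$ supplies the step.

Finally, suppose that $G_i\simeq H$ for all $i$, and that $G_j\step{\tau}_E G_{j+1}$ is unfolding. By Lemma~\ref{lem:transfer}, $G_j(B^*)$ can perform $f$ and then $\tau$ to become equivalent to $G_{j+1}(B^*)$. Matching these two transitions from $H(B^*)$, we find
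\[
  H\ssteps_F H_1\quad\text{and}\quad H_1(B^*)\step{f}R\ssteps Q\bb G_{j+1}(B^*).
\]
As $G_{j+1}(B^*)$ cannot perform $\bar f$ after $\tau$-steps, $Q$ has no $\bar f$-transition. Lemma~\ref{lem:erase} therefore gives a non-empty $\step{\tau}_F$-path from $H$ to some $H_2$ with $Q=H_2(B^*)$. Since $H_2\simeq G_{j+1}\simeq H$, the first step of this path is as required, by stuttering.
\end{proof}

\begin{prop}\label{prop:core}
If $E(A^*)\rbb F(A^*)$ and $E(B^*)\rbb F(B^*)$, then $\mu X.E\rbb\mu X.F$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:sim} and its mirror image, both $\mathcal S$ and
\[
  \mathcal S'=\{(G(B),H(A))\mid G,H\in\mathcal G,\ G(A^*)\bb H(A^*)\}
\]
are simulations. By Lemma~\ref{lem:compose}, so is the transitive closure of $\mathcal S\cup\mathcal S'\cup{\bb}$. This closure is symmetric. Indeed, if $G\simeq H$ then $H(B)\bb G(B)\mathrel{\mathcal S'}G(A)$ by \eqref{eq:reflect}, and the pairs of $\mathcal S'$ are reversed in the same way. Hence $\mathcal S$ and $\mathcal S'$ are contained in $\bb$.

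A transition of $A$ has the form $A\step{\alpha}G'(A)$ with $X\step{\alpha}_E G'$. By Lemmas~\ref{lem:transfer} and~\ref{lem:symbolic}, $X\step{\alpha}_F H'$ for some $H'\simeq G'$. So $B\step{\alpha}H'(B)$ and $G'(A)\bb H'(B)$. The transitions of $B$ are matched symmetrically.
\end{proof}

\subsection{The congruence theorem}\label{sec:main}

\begin{thm}\label{thm:main}
In every dialect of CCS that has fresh names, and in particular in finitary CCS, $\rbb$ is the coarsest congruence contained in $\bb$.
\end{thm}
\begin{proof}
Proposition~\ref{prop:static} covers all constructs but recursion. Let $E\rbb F$, and substitute arbitrary processes $\vec P$ of the dialect for the free variables $\vec Y$ other than $X$. This gives expressions $E'\rbb F'$. Choose a name that is fresh for $E'+F'$. The processes $A^*$ and $B^*$ formed from $E'$ and $F'$ belong to the dialect, so $\mu X.E'\rbb\mu X.F'$ by Proposition~\ref{prop:core}. As $\vec P$ was arbitrary, $\mu X.E\rbb\mu X.F$.

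The rest is the usual argument. Let a congruence contained in $\bb$ relate $E$ and $F$, let $P$ and $Q$ be their instances under a closed substitution, and let $f$ be fresh for $P+Q$. Then $P+f.\nil\bb Q+f.\nil$. A transition $P\step{\alpha}P'$ is thus matched by a path $Q+f.\nil\ssteps Q''\step{(\alpha)}Q'$ with $Q''\bb P+f.\nil$ and $Q'\bb P'$. No process reachable from $P$ or $Q$ performs $f$. Hence $Q''=Q+f.\nil\neq Q'$, and so $Q\step{\alpha}Q'$. By symmetry, $P\rbb Q$.
\end{proof}

\begin{cor}\label{cor:lean}
In every dialect, if $\vec P$ and $\vec Q$ are sequences of processes that are componentwise related by $\rbb$, then $E\{\vec P/\vec X\}\rbb E\{\vec Q/\vec X\}$ for every expression $E$.
\end{cor}
\begin{proof}
Add infinitely many new names, keep the permitted restriction sets, and extend the permitted relabellings by the identity. The new dialect has fresh names, and the old processes keep their transitions. Now use Theorem~\ref{thm:main} and induction on $E$.
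\end{proof}

\section{The counterexample}\label{sec:counter}

In this section $\Names$ is infinite and all restrictions and relabellings are permitted. We construct expressions $K$ and $J$, with only $X$ free, such that for every process $P$ the process $K(P)+J(P)$ has a $\tau$-step to a process equivalent to $K(P)$. Then
\begin{equation}\label{eq:EF}
  F=K+J\qquad\text{and}\qquad E=K+J+\tau.K
\end{equation}
satisfy $E\rbb F$.

The process $K(P)$ runs $P$ under a controller that hides all actions of $P$. If $P$ is \emph{good}, in a sense defined below, then $K(P)$ itself has the required step. For each way $n$ of failing to be good, $J$ offers a step to a variant of $K$ that carries a mark $n$, and this mark is invisible when $P$ fails in that way. Both $\mu X.E$ and $\mu X.F$ will be good, so for them all marks are visible, and only $\mu X.E$ will have an unmarked divergence.

Marks must remain visible through nested occurrences of $K$, so the controller passes them on through \emph{channels}. Each channel gives $P$ new ways to misbehave, which call for further marks. We therefore need an infinite tree of channels.

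\subsection{Shapes and channels}

We shall prove most equivalences with the following lemma. Given a set $Y$ of states, consider the transitions $P\step{\alpha}P'$ with $P\in Y$, other than $\tau$-steps within $Y$. The pair formed by $\alpha$ and the equivalence class of $P'$ is an \emph{exit} of $Y$, and $P$ \emph{realises} it.

\begin{lem}\label{lem:uniform}
Suppose that, for every exit of $Y$, every state of $Y$ has a $\tau$-path within $Y$ to a state that realises it. Suppose also that either every state of $Y$ has a $\tau$-successor in $Y$, or $Y$ contains no infinite $\tau$-path. Then all states of $Y$ are equivalent.
\end{lem}
\begin{proof}
The relation $(Y\times Y)\cup{\bb}$ satisfies (T) by the first assumption. Under the first alternative, (D) is immediate. Under the second, an infinite $\tau$-path from a state of $Y$ takes an exit. The first step of any path that matches this exit is then as required.
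\end{proof}

A \emph{coloured graph} is a directed graph with black and white vertices, in which all predecessors of a black vertex are black. We view it as a transition system: edges are $\tau$-steps, and each black vertex has a transition with one fixed visible label to a deadlocked state. The \emph{shape} of a vertex is its class modulo $\bb$. The shape determines the colour. Let $\wh$ and $\bl$ be the shapes of a white and of a black vertex without edges. A vertex has one of these two shapes exactly when it starts no infinite path and all vertices reachable from it have the same colour.

A set $L$ of shapes is \emph{closed} if the successors of any vertex with shape in $L$ again have shapes in $L$. Let $\mathbb S$ be the union of all finite closed sets. We make $\mathbb S$ a coloured graph by the usual quotient construction. For $v\ne v'$ there is an edge $v\to v'$ if some vertex of shape $v$ has a successor of shape $v'$. There is a loop at $v$ if there is an infinite path of vertices of shape $v$. The vertex $v$ of $\mathbb S$ then has shape $v$. As each element of $\mathbb S$ is represented in a finite graph, $\mathbb S$ is countable.

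\begin{lem}\label{lem:split}
Let $L$ be a finite closed set of shapes. Every vertex with shape outside $L$ reaches a vertex of some shape $q\notin L$ for which $L\cup\{q\}$ is closed.
\end{lem}
\begin{proof}
Call a vertex \emph{outer} if its shape is not in $L$. A path that ends in an outer vertex consists of outer vertices. By moving to a white outer vertex if one is reachable, we may assume that all reachable outer vertices have the same colour. For an outer vertex $y$, let $Y_y$ be the set of outer vertices reachable from $y$. Let $e(y)$ be the set of shapes in $L$ of successors of vertices in $Y_y$. Choose a reachable outer $y$ with $e(y)$ minimal. Then $e(z)=e(y)$ for all $z\in Y_y$.

If some $z\in Y_y$ has no outer successor, let $q$ be its shape. Otherwise, by Lemma~\ref{lem:uniform}, all vertices of $Y_y$ have the same shape $q$. In both cases some vertex of shape $q$ reaches only shapes in $L\cup\{q\}$, so this set is closed by (T).
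\end{proof}

\begin{defi}
The \emph{channels} form a countable tree with root $\bot$. Put $\Lambda_\bot=\{\wh\}$, and $\Lambda_m=\{\wh,\bl\}$ for $m\ne\bot$. The children of a channel $m$ are the tuples $n=(m;q_1,\dots,q_j)$ with $j\ge1$ such that the $q_i$ are distinct shapes outside $\Lambda_m$, all white if $m=\bot$, and $\Lambda_m\cup\{q_1,\dots,q_i\}$ is closed for every $i\le j$. For such $n$ put
\[
  n^-=m,\qquad q_n=q_j,\qquad L_n=\Lambda_m\cup\{q_1,\dots,q_{j-1}\},\qquad L_n^+=L_n\cup\{q_n\}.
\]
\end{defi}

From now on $m$ ranges over all channels, and $n$ over the channels other than $\bot$. Choose distinct names $s$, $d$, $k$, $c_m$ and $r_n$, and let $\Sigma$ be the set of these names. We leave infinitely many names outside $\Sigma$. For $n=(m;q_1,\dots,q_j)$ put $o_n=k$ if $j=1$, and $o_n=r_{(m;q_1,\dots,q_{j-1})}$ otherwise. The task of channel $n$ is to detect the shape $q_n$ after the action $o_n$.

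\begin{defi}
A process is \emph{stable} if it has no $\tau$-step, and \emph{stabilisable} if it has a $\tau$-path to a stable process. It is \emph{live} if it has a path with actions in $\Sigma\cup\{\tau\}$ that ends with a $d$-transition to a stabilisable process.

The following two notions are defined by induction on the depth of $m$. A process $T$ is \emph{$m$-black} if $m\neq\bot$ and
\[
  T\ssteps\step{c_m}\ssteps\step{r_m}\ssteps T'\quad\text{for some live $T'$ with }\sh_{m^-}(T')=q_m .
\]
For live $T$, we let $\sh_m(T)$ be the shape of $T$ in the graph of live processes and their $\tau$-steps, in which the $m$-black processes are black.

Finally, $T$ is \emph{clean} if it is live and $m$-black for no $m$. It is \emph{bright} if $T\ssteps\step{k}\ssteps T'$ for some clean $T'$.
\end{defi}

All these notions except stability are invariant under $\bb$. By (D), a process equivalent to a stable one has no infinite $\tau$-path. With (T), this gives the invariance of being stabilisable and of being live. Invariance of $m$-blackness and of $\sh_m$ follows by induction on the depth of $m$, because $\bb$ restricts to a simulation on the graph of live processes. The last two notions are then invariant as well.

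\subsection{The expressions $K$ and $J$}

The next lemma is in the spirit of the expressiveness results of \cite{Sim85,Gla95}.

\begin{lem}\label{lem:define}
Every state of a countable transition system whose labels omit $z$ and $\bar z$, for some name $z$, is strongly bisimilar to a process.
\end{lem}
\begin{proof}
Take distinct names $u_w$, indexed by the non-empty finite sequences of natural numbers, and relabellings with $\rho(u_w)=u_{0w}$ and $\sigma(u_{jw})=u_{(j+1)w}$. The transitions of $S=\mu Y.(u_0.(Y[\rho])+Y[\sigma])$ are $S\step{u_j}S[\rho][\sigma]^j$ for $j\ge0$. So $S$ unfolds into the tree of all finite sequences, with the edge into $w$ labelled $u_w$. Embed the unfolding of the given state in this tree, and restrict the unused names $u_w$. Relabel each of the others to the intended action, with $z$ in place of $\tau$. If $S'$ is the result, then $(S'\pc\mu Y.\bar z.Y)\res\{z\}$ is as required.
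\end{proof}

The \emph{controller} is a countable transition system that drives one copy of a process at a time. Besides $\tau$, it has three kinds of actions. An \emph{output} $a\in\Sigma$ is visible to the environment. A \emph{command} $a?$, with $a\in\Sigma$, makes the current copy perform $a$. The action $\st{new}$ makes the current copy perform $d$, abandons it, and turns to a new copy.

The states of the controller are grouped into \emph{phases}, shown on the left below. In the equation for a state $C$, the summand $\st{free}$ stands for $\tau.C+\st{new}.C+\sum_{a\in\Sigma}a?.C$.
\[
\begin{array}{l@{\qquad}r@{\;=\;}l}
\mathit{top} & \st{Run}_m & k?.\st{Hold}_m+\tau.\st{Mix}\\
 & \st{Hold}_m & k.\st{Hub}_m+\tau.\st{Mix}\\
 & \st{Mix} & \st{free}+\sum_n(k?.\st{Hold}_n+\st{new}.\st{Hold}_n)\\[1ex]
\mathit{hub} & \st{Hub}_\bot & \sum_{m}c_{m}.\st{Ask}^{0}_{m}\\
 & \st{Hub}_n & c_n.\st{Ask}^1_n+\sum_{m\ne n}c_{m}.\st{Ask}^{0}_{m}\\[1ex]
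\mathit{idle}(m) & \st{Idle}_{m,v} & c_m.\st{Ask}^{|v|}_m+\sum_{v\to v'}\tau.\st{Idle}_{m,v'}\\[1ex]
\mathit{busy}(n) & \st{Ask}^0_n & c_n?.\st{Wait}_n\\
 & \st{Ask}^1_n & c_n?.\st{Wait}_n+\tau.\st{Own}_n\\
 & \st{Wait}_n & r_n?.\st{Ans}_{n,\wh}\\
 & \st{Own}_n & \st{free}+\st{new}.\st{Ans}_{n,q_n}\\
 & \st{Seek}_n & \st{free}+o_n?.\st{Ans}_{n,\wh}+\sum_{v\in L_n}\st{new}.\st{Ans}_{n,v}\\
 & \st{Ans}_{n,v} & r_n.\st{Idle}_{n^-,v}\qquad(v\in L_n^+)\\[1ex]
\mathit{busy}(\bot) & \st{Ask}^0_\bot & \st{free}+\st{new}.\st{Fin}\\
 & \st{Fin} & d.\st{End}+\tau.\st{Ask}^0_\bot\\[1ex]
\mathit{end} & \st{End} & \nil
\end{array}
\]
In $\st{Idle}_{m,v}$, the vertex $v$ ranges over $\mathbb S$ and is white if $m=\bot$. The number $|v|$ is $1$ if $v$ is black and $0$ otherwise. We make three additions.
\begin{itemize}
\item Every listed state of phase $\mathit{busy}(n)$ gets a $\tau$-loop and a $\tau$-step to $\st{Seek}_n$.
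\item Every phase $p$ gets a further state $\Omega_p$ with a $\tau$-loop. There is an output $\Omega_p\step{a}\Omega_{p'}$ whenever some listed state of phase $p$ has an output $a$ into phase $p'$. Every listed state except $\st{End}$ gets a $\tau$-step to the $\Omega$-state of its phase.
\item Outside the phases there are the states $\st{Root}=\tau.\st{Hold}_\bot+\sum_n\tau.\st{Start}_n$ and $\st{Start}_n=s?.\st{Run}_n$.
\end{itemize}

Take further distinct names $z$ and $a^i$, for $a\in\Sigma$ and $i\ge0$. Equip the controller with a counter $i$, initially $0$. Read $a?$ as $\overline{a^i}$, and read $\st{new}$ as $\overline{d^i}$ together with an increment of the counter. Lemma~\ref{lem:define} then turns each controller state $C$ into a process $\widehat C$. With the relabellings $\iota\colon a\mapsto a^0$ and $\nu\colon a^i\mapsto a^{i+1}$, define
\begin{align*}
 \lfloor G\rfloor&=(G\res(\Names\setminus\Sigma))[\iota],\\
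 \Pi&=\mu Y.\bigl((\lfloor s.X+d.\nil\rfloor\pc Y)[\nu]\bigr),\\
 M_{C,G}&=(\widehat C\pc\lfloor G\rfloor\pc\Pi)\res\{a^i\mid a\in\Sigma,\ i\ge0\},\\
 K&=M_{\st{Run}_\bot,\,X},\qquad\qquad J=M_{\st{Root},\,s.X+d.\nil}.
\end{align*}
Thus $G$ occupies slot $0$, and $\Pi$ fills each slot $i\geq1$ with $s.X+d.\nil$. Slot $i$ uses only the names $a^i$, so different slots cannot communicate.

Now fix a process $P$, substitute it for $X$, and put $I=s.P+d.\nil$. Up to strong bisimilarity, each process reachable from $K(P)$ or $J(P)$ is described by a triple $\cf{C,T,g}$. Here $C$ is the controller state, $T$ is the process in the current slot, and $g$ is the finite multiset of processes in the earlier slots, which we call \emph{garbage}. The transitions of $\cf{C,T,g}$ are the $\tau$-steps of $T$, the $\tau$-steps of the members of $g$, and
\[
\begin{array}{ll}
 \cf{C,T,g}\step{\alpha}\cf{C',T,g} & \text{if } C\step{\alpha}C' \text{ and }\alpha\in\Sigma\cup\{\tau\},\\
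 \cf{C,T,g}\step{\tau}\cf{C',T',g} & \text{if } C\step{a?}C' \text{ and } T\step{a}T',\\
 \cf{C,T,g}\step{\tau}\cf{C',I,g\uplus\{T'\}} & \text{if } C\step{\st{new}}C' \text{ and } T\step{d}T'.
\end{array}
\]
Stable members of $g$ have no effect, and we disregard them. We omit $g$ when it is empty. So $K(P)$ is $\cf{\st{Run}_\bot,P}$ and $J(P)$ is $\cf{\st{Root},I}$.

A \emph{copy} is a process reachable from $I$ by actions in $\Sigma\cup\{\tau\}$. An \emph{$a$-copy} is a process $T'$ such that $T\step{a}\ssteps T'$ for some copy $T$. A \emph{configuration} is a triple $\cf{C,T,g}$ in which $C$ has a phase, $T$ is a copy, $g$ consists of $d$-copies, and:
\begin{itemize}
\item[(C1)] if $C$ is $\st{Hold}_m$ or $\st{Hub}_m$, then $T$ is $I$ or a $k$-copy;
\item[(C2)] if $C=\st{Ans}_{n,v}$, then either $T=I$, or $v=\wh$ and $T$ is an $r_n$-copy or an $o_n$-copy;
\item[(C3)] if $C$ is $\st{Fin}$ or $\st{End}$, then $T=I$.
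\end{itemize}
The successors of a configuration are configurations.

\begin{defi}
The process $P$ is \emph{tidy} if no $d$-copy starts an infinite $\tau$-path of stabilisable processes. It is \emph{$m$-regular} if $\sh_m(T)\in\Lambda_m$ for every live $k$-copy $T$, and $\sh_m(T)\in L_n^+$ for every child $n$ of $m$ and every live $r_n$-copy $T$. It is \emph{good} if it is tidy and $m$-regular for all $m$.
\end{defi}

If $P$ is $m$-regular and $n$ is a child of $m$, then $\sh_m(T)\in L_n$ for every live $o_n$-copy $T$. If $P$ is not $m$-regular, then Lemma~\ref{lem:split} yields a child $n$ of $m$ and a live $o_n$-copy $T$ with $\sh_m(T)=q_n$.

\subsection{Equivalences between configurations}

A configuration $\cf{C,T,g}$ is \emph{sound} if $C$ is not an $\Omega$-state, $T$ is live, and all members of $g$ are stabilisable.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Successors of unsound configurations are unsound. Unsound configurations of the same phase are equivalent.
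\item If $C$ has the summand $\st{free}$, then the sound configurations with controller state $C$ reach each other by $\tau$-paths through such configurations. All sound configurations of phase $\mathit{busy}(\bot)$ are equivalent.
\item Outside phase $\mathit{end}$, a configuration is live if and only if it is sound.
\item If $P$ is tidy, then $\cf{C,T,g}\bb\cf{C,T}$ for every sound configuration outside phase $\mathit{end}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $T$ is not live, then no copy reachable from $T$ is live, and no $d$-successor of $T$ is stabilisable. This gives the first claim. Every unsound configuration has a $\tau$-step; for $\st{End}$ the garbage supplies it, by (C3). Every output of its phase can be performed through the $\Omega$-state. So the relation of being unsound and of the same phase is a simulation.

(2) The controller can drive the live copy to a suitable $d$-transition, perform $\st{new}$, and let all garbage become stable. This leads to $\cf{C,I}$. From there it can produce any desired garbage, one member at a time, and then drive $I$ to any desired copy. If the target is sound, then so is the whole path, by (1). It follows that the sound configurations of phase $\mathit{busy}(\bot)$ all reach each other, so they are equivalent by stuttering.

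(3) An unsound configuration reaches no stable one. From a sound configuration the controller can go to a state with the summand $\st{free}$, and there reach copy $I$ and empty garbage as in (2). It can then proceed to $\cf{\st{End},I}$ using only $\tau$, $\st{new}$ and outputs. The last output is $d$, and $\cf{\st{End},I}$ is stable.

(4) Add to $\bb$ all pairs of sound configurations outside phase $\mathit{end}$ that differ only in their garbage. In phase $\mathit{busy}(\bot)$ nothing is added, by (2). Elsewhere, a step of the garbage is matched by standing still if its result is sound, and by the step to the $\Omega$-state otherwise. Any other step is matched by the same step. As $P$ is tidy, an infinite $\tau$-path contains a step that is not matched by standing still, and the first such step gives (D).
\end{proof}

We shall apply Lemma~\ref{lem:uniform} to sets of sound configurations of a single phase other than $\mathit{end}$. The $\tau$-steps to unsound configurations then form one exit, which every member realises. We leave this exit implicit.

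Call $\cf{\st{Ask}^e_m,T,g}$ \emph{positive} if $e=1$ or $T$ is $m$-black, and \emph{negative} otherwise. The next lemma says that a channel transmits exactly this one bit.

\begin{lem}\label{lem:channel}
Let $P$ be tidy and $m'$-regular for all proper ancestors $m'$ of $m$. Then the following hold for sound configurations.
\begin{enumerate}
\item The positive configurations $\cf{\st{Ask}^e_m,T,g}$ are all equivalent, and so are the negative ones.
\item $\cf{\st{Idle}_{m,v},T,g}$ is $m$-black if and only if $v$ is black or $T$ is $m$-black. For any channel $m'$, the configuration $\cf{\st{Hub}_{m'},T,g}$ is $m$-black if and only if $m'=m\ne\bot$ or $T$ is $m$-black.
\item $\sh_m\cf{\st{Idle}_{m,v},I,g}=v$ and $\sh_m\cf{\st{Idle}_{m,\wh},T,g}=\sh_m(T)$.
\item Configurations of phase $\mathit{idle}(m)$ on which $\sh_m$ agrees are equivalent.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on the depth of $m$. For $m=\bot$, (1) follows from Lemma~\ref{lem:basic}(2), and (2) is trivial.

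Let $m=n\ne\bot$. Define the \emph{value} of a sound configuration $\cf{\st{Ans}_{n,v},T,g}$ to be $\sh_{n^-}$ of its $r_n$-successor. By (C2), by (3) for $n^-$, and by $n^-$-regularity, the value lies in $L_n^+$. By (4) for $n^-$, it determines the class of the successor. Let $Y_1$ be the set of sound configurations of phase $\mathit{busy}(n)$ that have a $\tau$-path to one of value $q_n$. Let $Y_0$ consist of the other sound configurations of this phase.

Consider the sound configurations that have state $\st{Seek}_n$ or a value in $L_n$. This set is closed under sound $\tau$-successors, because live $o_n$-copies have their shape in $L_n$ and $L_n$ is closed. So it is contained in $Y_0$. The exits of $Y_0$ are the outputs $r_n$ with values in $L_n$, and every member reaches all of them through $\st{Seek}_n$. Since all members have $\tau$-loops, Lemma~\ref{lem:uniform} shows that they are equivalent. The exits of $Y_1$ are then the output $r_n$ with value $q_n$, and the $\tau$-step into $Y_0$, which every member realises by its step to $\st{Seek}_n$. So the members of $Y_1$ are equivalent too.

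From $\cf{\st{Ask}^e_n,T,g}$, the value $q_n$ can be reached only through $\st{Own}_n$ or $\st{Wait}_n$. The first is possible exactly if $e=1$, and the second exactly if $T$ is $n$-black. So this configuration is in $Y_1$ exactly if it is positive, which proves (1). As $L_n$ is closed, a sound configuration of phase $\mathit{idle}(n)$ or $\mathit{hub}$ is $n$-black exactly if it has a path $\ssteps\step{c_n}$ into $Y_1$. Since blackness passes to predecessors, this proves (2).

Now let $m$ be arbitrary. For (3) we may take $g$ empty, by Lemma~\ref{lem:basic}(4). By (2), the coloured graph reachable from the configuration is then a copy of the one reachable from $v$ or from $T$, respectively.

For (4), add the pairs in question to $\bb$. Agreement of $\sh_m$ gives (T) for $\tau$-steps between sound configurations, and (D) for paths of sound configurations. Steps and paths that become unsound are matched by the step to the $\Omega$-state. The two configurations have the same colour, so their $c_m$-successors are equivalent by (2) and (1).
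\end{proof}

\begin{lem}\label{lem:bad}
If $P$ is not good, then $\cf{\st{Run}_n,P}\bb\cf{\st{Run}_\bot,P}$ for some $n$.
\end{lem}
\begin{proof}
We first find $n$ with the following property:
\begin{itemize}
\item[$(*)$] every sound $\cf{\st{Idle}_{n^-,q_n},I,g}$ is equivalent to a sound $U$ with $\cf{\st{Seek}_n,I}\ssteps\step{r_n}U$.
\end{itemize}

Suppose that $P$ is tidy. Take $m$ of least depth such that $P$ is not $m$-regular. There are a child $n$ of $m$ and a live $o_n$-copy $T$ with $\sh_m(T)=q_n$. By Lemma~\ref{lem:channel}(3) and (4), $U=\cf{\st{Idle}_{m,\wh},T}$ satisfies $(*)$.

Suppose instead that a $d$-copy $T$ starts an infinite $\tau$-path of stabilisable processes. Let $\delta$ be the shape of a white vertex with a loop and an edge to $\wh$, and take $n=(\bot;\delta)$. Consider the sound configurations $\cf{\st{Idle}_{\bot,v},I,g}$ with $v\in\{\wh,\delta\}$. Their $c_\bot$-successors are all equivalent. By Lemma~\ref{lem:uniform}, those that start no infinite $\tau$-path of sound configurations are equivalent. Each of the others has a $\tau$-path to $\cf{\st{Idle}_{\bot,\wh},I}$, which is of the first kind. So the others are equivalent to each other as well, again by Lemma~\ref{lem:uniform}. They include all those with $v=\delta$, and also $U=\cf{\st{Idle}_{\bot,\wh},I,\{T\}}$. This gives $(*)$.

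Now let $Y$ be the set of sound configurations reachable by $\tau$-steps from $\cf{\st{Own}_n,I}$. Its members have $\tau$-loops and $\tau$-steps to $\st{Seek}_n$. By $(*)$, every exit of $Y$ can be reached from $\st{Seek}_n$. Lemmas~\ref{lem:uniform} and~\ref{lem:basic} give $\cf{\st{Own}_n,T,g}\bb\cf{\st{Seek}_n,T,g}$ for all configurations of this form, sound or not.

Finally, add to $\bb$, in both directions, the pairs of configurations that have the same copy and the same garbage and whose controller states are
\[
 (\st{Ask}^1_n,\st{Ask}^0_n),\quad(\st{Hub}_n,\st{Hub}_\bot),\quad(\st{Hold}_n,\st{Hold}_\bot)\quad\text{or}\quad(\st{Run}_n,\st{Run}_\bot).
\]
In each new pair, every transition is matched by a single transition with the same action. In particular, the step to $\st{Own}_n$ is matched by the step to $\st{Seek}_n$. So the resulting relation is a symmetric simulation.
\end{proof}

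\begin{lem}\label{lem:good}
Let $P$ be good.
\begin{enumerate}
\item A configuration $\cf{C,T,g}$ of phase $\mathit{top}$ is bright if and only if it is sound and either $C=\st{Hold}_\bot$ and $T$ is clean, or $C=\st{Run}_\bot$ and $T$ is bright.
\item No configuration with state $\st{Hold}_\bot$ starts an infinite $\tau$-path of bright configurations.
\item $\cf{\st{Run}_\bot,P}$ has a $\tau$-step to an equivalent configuration.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\chi(T)$ be the set of channels $n$ for which $T$ is $n$-black. Let $T$ be $I$ or a live $k$-copy. Then $\sh_m(T)\in\{\wh,\bl\}$ for all $m$. So $T$ starts no infinite $\tau$-path of live processes, and $\chi$ is constant on the live processes that $T$ reaches by $\tau$-steps. By Lemma~\ref{lem:channel}(2), sound configurations satisfy
\[
  \chi\cf{\st{Hub}_m,T,g}=\chi(T)\cup(\{m\}\setminus\{\bot\}).
\]
Since $\st{Mix}$ does not lead to $\st{Hold}_\bot$, this gives (1). With tidiness we also get (2). Moreover, sound configurations of phase $\mathit{hub}$ on which $\chi$ agrees are equivalent, by Lemmas~\ref{lem:uniform} and~\ref{lem:channel}(1).

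For (3), divide the sound configurations of phase $\mathit{top}$ into three sets. The set $Y$ contains those that are not bright. The set $Y_1$ contains those that start an infinite $\tau$-path of bright configurations. The set $Y_0$ contains the remaining bright ones. We use Lemma~\ref{lem:uniform} to show that each set lies within one class.

Every member of $Y$ has a $\tau$-step to a member with state $\st{Mix}$. From there, all sound configurations with a state $\st{Hold}_n$ can be reached within $Y$. The only other exits come from members $\cf{\st{Hold}_\bot,T,g}$. For such a member there is an $n\in\chi(T)$, and then $\cf{\st{Hub}_\bot,T,g}\bb\cf{\st{Hub}_n,T,g}$. So Lemma~\ref{lem:uniform} applies to $Y$.

The exits of $Y_0$ are the $\tau$-step into $Y$, which every member realises, and the output $k$ to a clean configuration, which every member can reach within $Y_0$. There is no infinite $\tau$-path within $Y_0$, so the lemma applies.

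By (2), all members of $Y_1$ have state $\st{Run}_\bot$. Each has a $\tau$-successor in $Y_1$, a $\tau$-step into $Y$, and a $\tau$-path through $Y_1$ into $Y_0$. There are no other exits, so the lemma applies again.

If $\cf{\st{Run}_\bot,P}$ is unsound or in $Y$, take its step to $\st{Mix}$. If it is in $Y_0$, take the first step of a path to a bright configuration with state $\st{Hold}_\bot$. If it is in $Y_1$, take a step within $Y_1$.
\end{proof}

\subsection{Failure of the congruence property}

Let $E$ and $F$ be as in \eqref{eq:EF}, and put $A=\mu X.E$ and $B=\mu X.F$.

\begin{lem}\label{lem:ABgood}
The processes $A$ and $B$ are good.
\end{lem}
\begin{proof}
Let $P$ be $A$ or $B$. The transitions of $P$ are those of $\cf{\st{Run}_\bot,P}$ and $\cf{\st{Root},I}$, together with $A\step{\tau}\cf{\st{Run}_\bot,A}$ if $P=A$. All are $\tau$-steps. So every copy other than $I$, $\nil$ and $P$ is an expression that represents some $\cf{\st{Start}_n,I}$ or some configuration $\cf{C,T,g}$. In the latter case $T$ and the members of $g$ are proper subexpressions of it. We can therefore use induction on the size of copies.

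A stabilisable $d$-copy is $\nil$ or has the form $\cf{\st{End},I,g}$. An infinite $\tau$-path of stabilisable processes from the latter would give such a path from a member of $g$, which is a smaller $d$-copy. So $P$ is tidy.

We prove $m$-regularity by induction on the depth of $m$, so Lemma~\ref{lem:channel} is available for $m$. An inner induction on size treats the live $k$-copies and the live $r_n$-copies, for all children $n$ of $m$, simultaneously.

A live $k$-copy is a sound $\cf{\st{Hub}_{m'},T,g}$, where $T$ is $I$ or a smaller live $k$-copy. Thus $\sh_m(T)\in\Lambda_m$. By tidiness and Lemma~\ref{lem:channel}(2), the graph of live processes reachable from this configuration by $\tau$-steps has only one colour and no infinite path. So its shape is in $\Lambda_m$.

A live $r_n$-copy is either $\cf{\st{Idle}_{m,v},I,g}$ with $v\in L_n^+$, or $\cf{\st{Idle}_{m,\wh},T,g}$ with $T$ a smaller live $r_n$-copy or $o_n$-copy. Its shape is in $L_n^+$ by Lemma~\ref{lem:channel}(3) and the inner induction hypothesis.
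\end{proof}

\begin{thm}\label{thm:counter}
In CCS with infinitely many names and arbitrary restrictions and relabellings, there are expressions $E$ and $F$, with only $X$ free, such that $E\rbb F$ holds but $\mu X.E\bb\mu X.F$ does not. In particular, $\rbb$ is not a congruence for this dialect.
\end{thm}
\begin{proof}
Take $E$ and $F$ from \eqref{eq:EF}, and let $P$ be any process. If $P$ is good, then $K(P)$ has a $\tau$-step to a process equivalent to $K(P)$, by Lemma~\ref{lem:good}(3). Otherwise, with $n$ as in Lemma~\ref{lem:bad},
\[
  J(P)\step{\tau}\cf{\st{Start}_n,I}\bb\cf{\st{Run}_n,P}\bb K(P),
\]
because the only transition of $\cf{\st{Start}_n,I}$ is a $\tau$-step to $\cf{\st{Run}_n,P}$. In both cases $F(P)$ matches the one extra transition of $E(P)$. Hence $E\rbb F$.

Say that a process \emph{diverges brightly} if it starts an infinite $\tau$-path of bright processes. By (D), this property is invariant under $\bb$. We show that $A$ has it and $B$ does not. By Lemma~\ref{lem:ABgood}, we may use Lemma~\ref{lem:good} for both.

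Take $P=A$. Then $A$ is bright, since $A\step{\tau}\cf{\st{Hold}_\bot,I}$ and $I$ is clean. Put $A_0=A$ and $A_{i+1}=\cf{\st{Run}_\bot,A_i}$. The summand $\tau.K$ gives $A_0\step{\tau}A_1$, and hence $A_i\step{\tau}A_{i+1}$ for all $i$. All $A_i$ are bright by Lemma~\ref{lem:good}(1). So $A$ diverges brightly.

Take $P=B$. We show by induction on the derivation of $B\step{\tau}B'$ that $B'$ does not diverge brightly. If the controller state of $B'$ is $\st{Start}_n$, $\st{Mix}$ or $\Omega_{\mathit{top}}$, then $B'$ is not bright. If it is $\st{Hold}_\bot$, use Lemma~\ref{lem:good}(2). In the remaining case $B'=\cf{\st{Run}_\bot,B''}$, where $B\step{\tau}B''$ has a shorter derivation. By Lemma~\ref{lem:good}(1) and (2), an infinite $\tau$-path of bright processes from $B'$ would stay in state $\st{Run}_\bot$, and would project to such a path from $B''$. The induction hypothesis excludes this. So $B$ does not diverge brightly.
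\end{proof}

The proof of $E(P)\rbb F(P)$ uses only the transition system of $P$. The counterexample therefore survives the addition of infinite sums, or of any other processes over the same names. By Proposition~\ref{prop:core}, it does not survive the addition of a single new name.

\begin{thebibliography}{SJLZ23}

\bibitem[Bas96]{Bas96}
T.~Basten. Branching bisimilarity is an equivalence indeed! \emph{Information Processing Letters} 58(3):141--147, 1996.

\bibitem[FGL19]{FGL19}
W.~Fokkink, R.~van Glabbeek and B.~Luttik. Divide and congruence III: From decomposition of modal formulas to preservation of stability and divergence. \emph{Information and Computation} 268:104435, 2019.

\bibitem[Gla95]{Gla95}
R.~van Glabbeek. On the expressiveness of ACP. In \emph{Algebra of Communicating Processes (ACP'94)}, Workshops in Computing. Springer, 1995.

\bibitem[Gla05]{Gla05}
R.~van Glabbeek. A characterisation of weak bisimulation congruence. In \emph{Processes, Terms and Cycles: Steps on the Road to Infinity}, LNCS 3838, pages 26--39. Springer, 2005.

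\bibitem[Gla17]{Gla17}
R.~van Glabbeek. Lean and full congruence formats for recursion. In \emph{Proceedings of LICS 2017}. arXiv:1704.03160.

\bibitem[GLS20]{GLS20}
R.~van Glabbeek, B.~Luttik and L.~Spaninks. Rooted divergence-preserving branching bisimilarity is a congruence. \emph{Logical Methods in Computer Science} 16(3):14:1--14:16, 2020. arXiv:1801.01180.

\bibitem[GLT09]{GLT09}
R.~van Glabbeek, B.~Luttik and N.~Tr\v{c}ka. Branching bisimilarity with explicit divergence. \emph{Fundamenta Informaticae} 93(4):371--392, 2009.

\bibitem[GW96]{GW96}
R.~van Glabbeek and W.\,P.~Weijland. Branching time and abstraction in bisimulation semantics. \emph{Journal of the ACM} 43(3):555--600, 1996.

\bibitem[LLL+26]{LLL26}
G.~Li, Z.~Li, X.~Liu, Z.~Liu, Q.~Sun and W.~Zhang. A new branching bisimulation for probabilistic processes. arXiv:2607.16757, 2026.

\bibitem[Lut20]{Lut20}
B.~Luttik. Divergence-preserving branching bisimilarity. In \emph{Proceedings of EXPRESS/SOS 2020}. arXiv:2008.13355.

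\bibitem[LY21]{LY21}
X.~Liu and T.~Yu. A complete axiomatisation for divergence preserving branching congruence of finite-state behaviours. In \emph{Proceedings of LICS 2021}.

\bibitem[Mil89]{Mil89}
R.~Milner. \emph{Communication and Concurrency}. Prentice Hall, 1989.

\bibitem[Sim85]{Sim85}
R.~de Simone. Higher-level synchronising devices in \textsc{Meije}-SCCS. \emph{Theoretical Computer Science} 37:245--267, 1985.

\bibitem[SJLZ23]{SJLZ23}
Q.~Sun, D.\,N.~Jansen, X.~Liu and W.~Zhang. Rooted divergence-preserving branching bisimilarity is a congruence for guarded CCS. \emph{Formal Aspects of Computing} 35(4), 2023.

\end{thebibliography}

\end{document}
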